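\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{On almost full rainbow matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many matchings of size $t$ in an $r$-partite hypergraph force a rainbow
matching of size close to $t$? In graphs $t$ matchings suffice. We show that
for $r\ge 3$ no linear number does: $t^{1+c/\log\log t}$ matchings may fail to
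have a rainbow matching of size $(1-\eps)t$, for absolute constants
$c,\eps>0$. We also show that for every fixed $0<\delta<1$ the number needed
for a rainbow matching of size $t-t^{1-\delta}$ is $t^{r-o(1)}$, which is the
same exponent as for size $t$.
\end{abstract}

\maketitle

\section{Introduction}

A hypergraph is {\em $r$-partite} if its vertices are divided into $r$
{\em sides}, and every edge has exactly one vertex in each side. Let
$F_1,\ldots,F_N$ be matchings in such a hypergraph, with repetitions allowed.
A matching is {\em rainbow} for this family if its edges can be assigned to
distinct indices, each edge $e$ to an index $i$ for which $e\in F_i$. Not all
indices need be used.

The starting point of the subject is a theorem of Drisko \cite{drisko}, in the
form given to it by Aharoni and Berger \cite{ab}:

\begin{theorem}
In a bipartite graph, any $2t-1$ matchings of size $t$ have a rainbow matching
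of size $t$.
\end{theorem}

We are interested in the hypergraph version, when the rainbow matching is
allowed to fall short of $t$.

\begin{definition}
Let $N_r(t,d)$ be the least $N$ such that any $N$ matchings of size $t$ in an
$r$-partite hypergraph have a rainbow matching of size at least $t-d$. We call
$d$ the {\em defect}.
\end{definition}

Aharoni and Berger \cite{ab} conjectured a formula for $N_r(t,0)$ that is
linear in $t$. Alon \cite{alon} refuted the formula and asked whether the
growth is nevertheless linear, and Glebov, Sudakov and Szab\'o \cite{gss}
conjectured that it is. Pohoata, Sauermann and Zakharov showed that it is not:

\begin{theorem}[\cite{psz}]\label{psz}
For every $r\ge 3$ there is $c_r>0$ such that
$c_rt^r\le N_r(t,0)\le (r+1)^rt^r$ for all $t\ge 2$.
\end{theorem}

The families proving the lower bound fail only narrowly, in that they have
rainbow matchings of size $t-O_r(1)$. This leaves room for an approximate form
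of the linear conjecture.

\begin{prob}\label{main}
Is $N_r(t,\eps t)=O(t)$ for all fixed $r$ and $\eps>0$? More generally, how
much does allowing a defect reduce the number of matchings needed?
\end{prob}

Two facts point towards a positive answer to the first question. One is that
the fractional version is true: by a theorem of Aharoni, Holzman and Jiang
\cite{ahj}, any $rt$ matchings of size $t$ have a rainbow set of edges with
fractional matching number at least $t$. The other is that in graphs a small
defect halves the number of matchings: Munh\'a Correia, Pokrovskiy and Sudakov
\cite{mps} proved that, for large $t$, any $t$ matchings of size $t$ in a graph
have a rainbow matching of size $t-20t^{7/8}$. The form in which we have seen
the question in print is the following stronger one, which is part of a
conjecture of Bowtell, Freschi, Kronenberg and Yan.

\begin{conjecture}[\cite{bfky}]\label{bfky}
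For fixed $r$, any $t$ matchings of size $t$ in an $r$-partite hypergraph have
a rainbow matching of size $(1-o(1))t$.
\end{conjecture}

The best lower bounds that we know of in the literature come from the same
paper, and rest on taking disjoint copies.

\begin{observation}[\cite{bfky}]
$N_r(jt,j-1)\ge N_r(t,0)$.
\end{observation}

\begin{proof}
Take a family with no rainbow matching of size $t$, and replace each member by
the union of its images in $j$ disjoint copies of the hypergraph. A rainbow
matching then has at most $t-1$ edges in each copy.
\end{proof}

Combined with Theorem \ref{psz}, this gives a lower bound of order $(t/d)^r$ on
$N_r(t,d)$. For $d=t^{1-\delta}$ the bound is $t^{\delta r}$, and for
$d=\eps t$ it is a constant, weaker than the trivial bound $t-d$.

We shall prove two theorems. The first gives a negative answer to the first
question in Problem \ref{main}. In particular, Conjecture \ref{bfky} fails for
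every $r\ge3$, and cannot be saved by multiplying the number of matchings by a
constant, or by a power of $\log t$.

\begin{theorem}\label{linear}
There are absolute constants $c,\eps>0$ such that for all $r\ge 3$ and all
large $t$,
$$N_r(t,\eps t)>t^{1+c/\log\log t}.$$
\end{theorem}

The second says that a slightly smaller defect saves almost nothing.

\begin{theorem}\label{polylog}
For every $r\ge 3$ and $\eta>0$ there is $C$ such that for all large $t$,
$$N_r\bigl(t,\;t/(\log t)^C\bigr)>t^{r-\eta}.$$
\end{theorem}

Since $N_r(t,d)$ is non-increasing in $d$, Theorems \ref{psz} and
\ref{polylog} determine the exponent in nearly the entire range of defects:

\begin{corollary}
Let $r\ge 3$, and let $0\le d(t)\le t/(\log t)^{\omega(t)}$, where
$\omega(t)\to\infty$. Then $N_r(t,d(t))=t^{r-o(1)}$. In particular,
$N_r(t,t^{1-\delta})=t^{r-o(1)}$ for every fixed $0<\delta<1$.
\end{corollary}

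For a defect that is linear in $t$ we do not determine the order of
magnitude; see Section \ref{context}.

The idea of both proofs is as follows. We start with many large induced
matchings, as in the graphs of Ruzsa and Szemer\'edi \cite{rs}. The vertex set
of one of them contains no edge of the others, a property that is also behind
lower bounds for streaming algorithms \cite{gkk}. We attach a gadget that
forces every large matching to block almost all vertices outside one of these
vertex sets. The matching is then committed to a single induced matching, and
this one appears in too few members of the family. The construction of
\cite{psz} also forces such a commitment, but there it can be escaped by giving
up a bounded number of edges. Here an escape costs as many edges as it gains.

The gadget is built in Section \ref{sec:selectors}, and the two theorems are
proved in Sections \ref{sec:linear} and \ref{sec:polylog}. Logarithms are
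natural, and $[n]=\{1,\ldots,n\}$.

\section{Selectors}\label{sec:selectors}

A {\em constraint system} consists of finitely many variables, each with a
finite domain, and a list of constraints, with repetitions allowed. Each
constraint involves at most three variables, and specifies which tuples of
values for them are allowed.

\begin{definition}
Let $P_1,\ldots,P_k$ be matchings in an $r$-partite hypergraph with vertex set
$U$. Suppose that we are given a constraint system and, for each $u\in U$, a
variable $y_u$ and a set $O_u$ of values of $y_u$. The variables $y_u$ need not
be distinct. An assignment {\em opens} $u$ if it gives $y_u$ a value in $O_u$.
These data form a {\em selector} for $P_1,\ldots,P_k$ if the following hold.
\begin{enumerate}
\item[(S1)] For every $i$ there is an assignment that satisfies all the
constraints and opens all the vertices covered by $P_i$.
\item[(S2)] For every assignment, violating $D$ constraints say, there are an
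index $i$ and a set $Z\subseteq U$ with $|Z|\le D$, such that for each
$j\ne i$ every edge of $P_j$ whose vertices are all open meets $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reduction}
There is an absolute constant $K$ with the following property. Let $r\ge 3$,
and let $P_1,\ldots,P_k$ be matchings of size $s\ge 2$ in an $r$-partite
hypergraph on $U$. Suppose that they have a selector with $m$ constraints, all
of whose domains have size at most $Q$. Then for every integer
$t\ge KQ^6(m+|U|)$ there are $k\lfloor s/2\rfloor$ matchings of size $t$ in an
$r$-partite hypergraph, for which every rainbow matching has size at most
$t-s/2$.
\end{lemma}

The proof passes through three standard reductions: the replacement of
variables by expanders, due to Papadimitriou and Yannakakis \cite{py}; the
conflict graph of Feige, Goldwasser, Lov\'asz, Safra and Szegedy \cite{fglss};
and the splitting of a vertex of a conflict graph into a path. The point to be
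checked is that none of them loses a constant factor in (S2).

We use the existence of expanders (see \cite{hlw}) in the following form. There
is a constant $\Delta$ such that every finite set carries a multigraph of
maximum degree at most $\Delta$ in which at least $2|A|$ edges leave each set
$A$ containing at most half of the vertices. The factor $2$ is obtained from
any positive expansion constant by repeating edges.

\begin{proof}[Proof of Lemma \ref{reduction}]
For each $u\in U$ add a constraint $\kappa_u$ that involves only $y_u$ and
allows all its values. Call it the {\em gate} of $u$. The $m$ given constraints
and the $|U|$ gates will be called {\em primary}.

Replace each variable $x$ by a {\em cloud} of copies, one for each primary
constraint involving $x$, and rewrite each primary constraint in terms of its
own copies. Place an expander as above on each cloud, and for each of its edges
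add a constraint requiring the two ends to be equal. Let $m'$ be the number of
constraints in the new system. Then $m'=O(m+|U|)$, and every copy lies in
exactly one primary constraint and in at most $\Delta$ equalities.

\begin{claim}\label{plurality}
Let $b$ be an assignment to the copies that violates at most $E$ equalities.
For each original variable $x$, let $a(x)$ be a most frequent value of $b$ on
the cloud of $x$. Then $b$ disagrees with $a$ on at most $E$ copies.
\end{claim}

\begin{proof}
In the cloud of $x$, the copies having a given value other than $a(x)$ form a
set $A$ containing at most half of the cloud. At least $2|A|$ edges leave $A$,
and all of them are violated. Sum over all such sets $A$, in all clouds, and
note that each violated equality is counted at most twice.
\end{proof}

We next form an auxiliary hypergraph $H$, which is not uniform. It has an edge
$e(\kappa,\alpha)$ for every constraint $\kappa$ of the new system and every
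tuple $\alpha$ allowed by $\kappa$. Edges with different labels
$(\kappa,\alpha)$ are regarded as different. The vertices are of three kinds.
\begin{itemize}
\item For each $\kappa$, a vertex lying in all the edges $e(\kappa,\alpha)$
and in no others.
\item For each two labels $(\kappa,\alpha)$ and $(\kappa',\alpha')$ such that
$\kappa\ne\kappa'$ and $\alpha,\alpha'$ give different values to a common
copy, a vertex lying in just these two edges.
\item The vertices $u\in U$. The vertex $u$ lies in the edges
$e(\kappa_u,\alpha)$ with $\alpha\notin O_u$, and in no others.
\end{itemize}
There are at most $m'Q^3$ edges, each of size at most $2+3(\Delta+1)Q^3$. So
$$L:=\sum_{e\in H}(|e|-1)=O\bigl(Q^6(m+|U|)\bigr).$$

For each $i$, take the assignment given by (S1), and give every copy the value
of its original. The edges of $H$ that agree with this assignment form a
matching $B_i$ of size $m'$, which covers no vertex covered by $P_i$.

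Say that an edge of $\bigcup_jP_j$ is {\em private to $i$} if it belongs to no
$P_j$ with $j\ne i$.

\begin{claim}\label{commit}
Let $B$ be a matching in $H$, and let $P\subseteq\bigcup_jP_j$ be a matching
that covers no vertex covered by $B$. Then there is an index $i$ such that all
but at most $m'-|B|$ edges of $P$ are private to $i$.
\end{claim}

\begin{proof}
The matching $B$ has at most one edge for each constraint, and the tuples of
its edges are consistent with one another. Extend them to an assignment $b$ to
all the copies. Call a constraint {\em missed} if $B$ has no edge for it, and
let $E$ be the number of missed equalities. Then $m'-|B|-E$ primary constraints
are missed, and $b$ satisfies every constraint that is not missed. Let $a$ be
as in Claim \ref{plurality}.

Call a primary constraint {\em bad} if it is missed, or if $b$ disagrees with
$a$ on one of its copies. Let $D_1$ be the number of bad constraints among the
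$m$ given ones, and $D_2$ the number of bad gates. Each copy lies in only one
primary constraint, so by Claim \ref{plurality}
$$D_1+D_2\le (m'-|B|-E)+E=m'-|B|.$$
The assignment $a$ violates at most $D_1$ of the given constraints. Let $i$ and
$Z$ be supplied by (S2) for $a$, so that $|Z|\le D_1$.

Suppose that $u$ is covered by $P$ and that its gate is not bad. Then $B$
contains the edge $e(\kappa_u,a(y_u))$. This edge avoids $u$, so $a$ opens $u$.
Hence, by (S2), every edge of $P$ that is not private to $i$ contains a vertex
of $Z$ or a vertex with a bad gate. Since $P$ is a matching, there are at most
$D_1+D_2$ such edges.
\end{proof}

It remains to make $H$ into an $r$-partite hypergraph. The vertices of $U$ keep
their sides, and all other vertices of $H$ are put in the first side. Replace
each edge $e=\{v_1,\ldots,v_\ell\}$ of $H$ by a {\em chain}, as follows. Take
new vertices $z_1,\ldots,z_{2\ell-2}$, and form the sets
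$$A_j=\{z_{2j-2},v_j,z_{2j-1}\}\quad(1\le j\le\ell),\qquad
A'_j=\{z_{2j-1},z_{2j}\}\quad(1\le j<\ell),$$
where the undefined $z_0$ and $z_{2\ell-1}$ are omitted. Assign sides to
$z_1,z_2,\ldots$ in order, so that no set has two vertices in the same side.
This is possible since $r\ge3$, and each new vertex has to avoid only the sides
of its predecessor and of one $v_j$. Complete each set to an edge meeting all
$r$ sides, by adding new vertices that lie in no other edge.

In the sequence $A_1,A'_1,A_2,\ldots,A_\ell$, two edges meet exactly when they
are consecutive. So a matching contains at most $\ell$ edges of the chain, and
if it contains $\ell$ then these are $A_1,\ldots,A_\ell$, which cover $e$.

Let $F_i$ consist of $P_i$, of the edges $A_j$ from the chains of the members
of $B_i$, and of the edges $A'_j$ from all the other chains. This is a matching
of size
$$t_0=s+m'+L.$$
As $s\le|U|$, we have $t_0\le KQ^6(m+|U|)$ for a suitable absolute constant
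$K$. Add to all the $F_i$ the same $t-t_0$ disjoint edges, on new vertices. Our
family consists of $\lfloor s/2\rfloor$ copies of each $F_i$.

Let $R$ be a rainbow matching for this family. Let $B$ be the set of $e\in H$
whose chain has $|e|$ edges in $R$, and let $P=R\cap\bigcup_jP_j$. Then
$$|R|\le (t-t_0)+L+|B|+|P|.$$
The pair $B,P$ satisfies the hypothesis of Claim \ref{commit}; let $i$ be the
index it provides. An edge private to $i$ lies in no $F_j$ with $j\ne i$, so
$R$ has at most $s/2$ such edges. Thus $|P|\le s/2+m'-|B|$, and
$$|R|\le t-t_0+L+m'+s/2=t-s/2.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{sec:linear}

It is enough to treat $r=3$, since we can enlarge every edge by $r-3$ vertices
of its own.

The selector comes from an {\em assignment tester}, also known as a PCP of
proximity. The notion is due to Dinur and Reingold \cite{dr} and to
Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan \cite{bghsv}. We need the
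following form of the PCP theorem.

\begin{theorem}[Dinur {\cite[Section 9]{dinur}}]\label{tester}
There are constants $C_0\ge1$, $Q\ge 2$ and $0<\gamma\le1$ with the following
property. Let $\Phi$ be a satisfiable Boolean circuit with input set $X$, and
let $\sigma\ge2$ be an upper bound on its size and on $|X|$. Then there is a
system of at most $\sigma^{C_0}$ constraints, each on at most two variables and
with all domains of size at most $Q$, whose variables include the members of
$X$ with domain $\{0,1\}$, such that:
\begin{enumerate}
\item every input accepted by $\Phi$ extends to an assignment satisfying all
the constraints;
\item if an assignment violates a fraction $\beta$ of the constraints, then its
restriction to $X$ differs from some accepted input in at most
$\beta|X|/\gamma$ places.
\end{enumerate}
\end{theorem}

Say that matchings $M_1,\ldots,M_k$ in a graph are {\em mutually induced} if,
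for $j\ne i$, no edge of $M_j$ has both its ends covered by $M_i$.

\begin{lemma}\label{fromrs}
There are absolute constants $A,\theta>0$ such that the following holds for
every $\delta>0$ and all $n\ge n_0(\delta)$. Suppose that a bipartite graph
with $n$ vertices in each side has $k\le n$ mutually induced matchings of a
common size, which is at least $\delta n$. Then for all $t\ge n^A$,
$$N_3(t,\theta\delta t)>\theta\delta kt.$$
\end{lemma}

\begin{proof}
Let the matchings be $M_1,\ldots,M_k$. Add a third side that duplicates the
first, and extend every edge by the duplicate of its first vertex. We keep the
names $M_i$ for the resulting matchings. Let $X$ be the set of all $3n$
vertices, and let $S_i\subseteq X$ be the set covered by $M_i$. For $j\ne i$,
no edge of $M_j$ is contained in $S_i$.

There is a circuit of size $O(kn)$, and hence of size at most $n^3$, that has
input set $X$ and accepts exactly the indicator vectors of $S_1,\ldots,S_k$.
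Theorem \ref{tester} turns it into a system of $m_0\le n^{3C_0}$ constraints.
Put $A=6C_0$, so that both $m_0$ and $n$ are at most $\sqrt t$.

Write $K'=KQ^6$, where $K$ is the constant of Lemma \ref{reduction}. Let $m$ be
the largest multiple of $m_0$ not exceeding $t/(2K')$. For large $n$ we have
$m\ge t/(4K')$. Repeat every constraint $m/m_0$ times. This does not change the
fraction of constraints violated by any assignment. Put
$$w=\Bigl\lfloor\frac{\gamma m}{3n}\Bigr\rfloor\ge\frac{\gamma m}{6n}.$$
Let $U$ consist of $w$ disjoint copies of $X$, and let $P_i$ be the union of
the $w$ copies of $M_i$. The common size $s$ of the $P_i$ satisfies
$$s\ge w\delta n\ge\frac{\gamma\delta t}{24K'}.$$
If $u\in U$ is a copy of $x\in X$, let $y_u$ be the input variable $x$, and let
$O_u=\{1\}$.

We check that this is a selector. Condition (S1) follows from part (1) of
Theorem \ref{tester}. For (S2), consider an assignment violating $D$
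constraints. By part (2), its restriction to $X$ differs from the indicator of
some $S_i$ in at most $3nD/(\gamma m)$ places. Let $Z$ consist of all copies of
these places. Then $|Z|\le 3wnD/(\gamma m)\le D$. An edge whose vertices are
all open and outside $Z$ is contained in a copy of $S_i$, so it belongs to no
$P_j$ with $j\ne i$.

Since $|U|=3wn\le m$, we have $t\ge K'(m+|U|)$, and Lemma \ref{reduction}
applies. With $\theta=\gamma/(50K')$ we have
$\lfloor s/2\rfloor>\theta\delta t$ for large $n$. So we obtain more than
$\theta\delta kt$ matchings of size $t$, all of whose rainbow matchings are
smaller than $t-\theta\delta t$.
\end{proof}

Graphs with $n^{\Omega(1/\log\log n)}$ induced matchings of linear size were
constructed by Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and
Samorodnitsky \cite{flnrrs}. Here is a short version of their construction.

\begin{claim}\label{fischer}
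For every large even $h$ there is a bipartite graph with $n=(2h)^h$ vertices in
each side that has $k=\lfloor e^{h/20}\rfloor$ mutually induced matchings of
size $n/4$.
\end{claim}

\begin{proof}
Choose $c_1,\ldots,c_k\in\{-1,1\}^h$ independently and uniformly. By
Hoeffding's inequality, the probability that $|\ip{c_i}{c_j}|>h/2$ for some
$i\ne j$ is at most $k^2e^{-h/8}<1$. Fix a choice for which this does not
happen.

Let both sides be copies of $\mathbb Z_{2h}^h$. Put
$$X_i=\bigl\{x:\ \ip{x}{c_i}\bmod 2h\in\{0,\ldots,h/2-1\}\bigr\},\qquad
M_i=\{(x,x+c_i):\ x\in X_i\}.$$
The map $x\mapsto\ip{x}{c_i}$ is a homomorphism onto $\mathbb Z_{2h}$, so
$|M_i|=n/4$.

Suppose that $j\ne i$ and that both ends of $(x,x+c_j)$ are covered by $M_i$.
Then $x\in X_i$, and $x+c_j=x'+c_i$ for some $x'\in X_i$. Hence
$$\ip{c_j}{c_i}\equiv h+\ip{x'}{c_i}-\ip{x}{c_i}\pmod{2h}.$$
The right side is congruent to an integer lying strictly between $h/2$ and
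$3h/2$. This contradicts $|\ip{c_j}{c_i}|\le h/2$.
\end{proof}

Given a large $t$, let $h$ be the largest even integer with $(2h)^{Ah}\le t$.
Then $h=\Theta(\log t/\log\log t)$. By Claim \ref{fischer} and Lemma
\ref{fromrs} with $\delta=1/4$,
$$N_3(t,\theta t/4)>\frac{\theta t}{4}\lfloor e^{h/20}\rfloor
\ge t^{1+c/\log\log t}$$
for a suitable absolute constant $c>0$. This proves the theorem, with
$\eps=\theta/4$. \qed

\section{Proof of Theorem \ref{polylog}}\label{sec:polylog}

We can now afford to lose polylogarithmic factors, and the selector can be
written down explicitly. The induced matchings come from points on a sphere,
as in the constructions of Behrend \cite{behrend} and of Ruzsa and Szemer\'edi
\cite{rs}.

Write $p=r-1$, and fix an integer $b\ge r/\eta$. For a large integer $h$, to be
chosen later, put
$$q=h^b,\qquad \lambda=hq=h^{b+1}.$$
The squared length of a vector in $[q]^h$ is an integer between $1$ and
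$\lambda^2$. Hence for some $\rho$ the set
$V=\{v\in[q]^h:\ \ip{v}{v}=\rho\}$ has at least $q^h/\lambda^2$ elements.

The vertex set $U$ has sides $U_0,U_1,\ldots,U_p$. Here $U_0=[hq]^h$, and each
of the other sides is a copy of $[(h+1)q]^h$. Thus $|U_0|=\lambda^h$, and since
$(1+1/h)^h<3$ we have $|U|\le 3r\lambda^h$.

The matchings are indexed by the tuples $c=(c_1,\ldots,c_p)\in V^p$. For
$x\in U_0$, each $\ip{x}{c_i}$ lies in $[\lambda^2]$. So there are a vector
$a(c)\in[\lambda^2]^p$ and a set $X_c\subseteq U_0$ of size
$$s=\lambda^{h-2p}$$
such that $\ip{x}{c_i}=a_i(c)$ for all $x\in X_c$ and $i\in[p]$. Let
$$P_c=\{(x,\,x+c_1,\,\ldots,\,x+c_p):\ x\in X_c\}.$$
This is a matching of size $s$.

For arbitrary $c\in([q]^h)^p$ and $a\in[\lambda^2]^p$ we define a set
$S(c,a)\subseteq U$. If $c\notin V^p$, it is empty. If $c\in V^p$, it consists
of the vertices $x\in U_0$ that satisfy $\ip{x}{c_i}=a_i$ for all $i\in[p]$,
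together with, for each $i\in[p]$, the vertices $y\in U_i$ that satisfy
$\ip{y}{c_i}=a_i+\rho$.

\begin{claim}\label{induced}
For $c\in V^p$, every edge of $P_c$ is contained in $S(c,a(c))$. Conversely,
for arbitrary $c$ and $a$, if an edge of $P_{c'}$ is contained in $S(c,a)$ then
$c'=c$.
\end{claim}

\begin{proof}
The first statement follows from $\ip{x+c_i}{c_i}=\ip{x}{c_i}+\rho$. For the
second, let the edge be $(x,x+c'_1,\ldots,x+c'_p)$. Since $S(c,a)$ is not
empty, $c\in V^p$. For each $i$, subtracting $\ip{x}{c_i}=a_i$ from
$\ip{x+c'_i}{c_i}=a_i+\rho$ gives $\ip{c'_i}{c_i}=\rho$. Both vectors have
squared length $\rho$, so $\|c_i-c'_i\|^2=0$.
\end{proof}

\begin{claim}\label{explicit}
The matchings $P_c$, $c\in V^p$, have a selector with $(h+1)|U|$ constraints
and domains of size at most $\lambda^{6p}$.
\end{claim}

\begin{proof}
There are $h+1$ global variables. The variable $g_0$ has domain
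$[\lambda^2]^p$, and its value is read as a vector $a$. For $j\in[h]$ the
variable $g_j$ has domain $[q]^p$, and its value is read as the tuple
$(c_{1,j},\ldots,c_{p,j})$ of the $j$-th coordinates of $c_1,\ldots,c_p$. So
every assignment determines a pair $(c,a)$.

Each vertex $u=(u_1,\ldots,u_h)\in U$ has its own variables
$y_{u,1},\ldots,y_{u,h}$, with domain $\{0,\ldots,2\lambda^2\}^{2p}$, and its
own variable $y_u$, with domain $\{0,1\}$. We put $O_u=\{1\}$. The intended
value of $y_{u,j}$ is the list of the $2p$ partial sums
$$\sum_{l\le j}u_l\,c_{i,l},\qquad \sum_{l\le j}c_{i,l}^2\qquad(i\in[p]),$$
each of which is at most $h(h+1)q^2\le2\lambda^2$.

For each $j\in[h]$, one constraint on $y_{u,j-1}$, $g_j$ and $y_{u,j}$ requires
that $y_{u,j}$ be obtained from $y_{u,j-1}$ by adding the $j$-th terms of these
sums. Here $y_{u,0}$ stands for the zero vector. Whether $u\in S(c,a)$ is
determined by $a$ and the $2p$ complete sums. So one more constraint, on
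$y_{u,h}$, $g_0$ and $y_u$, can require that $y_u=1$ exactly when these data
indicate that $u\in S(c,a)$. This makes $h+1$ constraints for each $u$, and all
domains have size at most $(2\lambda^2+1)^{2p}\le\lambda^{6p}$.

For (S1), give the global variables the values describing $(c,a(c))$, give all
other variables their intended values, and use Claim \ref{induced}.

For (S2), consider an assignment that violates $D$ constraints, and let $(c,a)$
be the pair it determines. Let $Z$ be the set of vertices $u$ one of whose
constraints is violated. Then $|Z|\le D$, and every open vertex outside $Z$
belongs to $S(c,a)$. By Claim \ref{induced}, an edge of $P_{c'}$ can consist of
such vertices only if $c'=c$. So (S2) holds with the index $c$ if $c\in V^p$,
and with any index otherwise.
\end{proof}

For large $h$,
$$K\lambda^{36p}(h+2)|U|\le\lambda^{h+40r}.$$
Hence, by Claim \ref{explicit}, Lemma \ref{reduction} applies whenever
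$t\ge\lambda^{h+40r}$. Given a large $t$, choose $h$ to be the largest integer
satisfying this inequality, where $\lambda=h^{b+1}$ as before. By maximality,
$$t<\lambda^{h+1+40r}\Bigl(1+\frac1h\Bigr)^{(b+1)(h+1+40r)}
\le\lambda^{h+1+40r}e^{2(b+1)}\le\lambda^{h+2+40r}.$$
Also $h\le\log t$, and so $\lambda\le(\log t)^{b+1}$.

In the family supplied by Lemma \ref{reduction}, every rainbow matching falls
short of $t$ by at least
$$\frac s2=\frac{\lambda^{h-2p}}2>\frac{t}{2\lambda^{42r}}
\ge\frac{t}{(\log t)^{43r(b+1)}}.$$
To count the members of the family, note that $\lambda=t^{o(1)}$, that
$\lambda^h=t^{1-o(1)}$, and that $q^h=(\lambda^h)^{b/(b+1)}$. Their number is
$$|V|^p\lfloor s/2\rfloor\ge
\Bigl(\frac{q^h}{\lambda^2}\Bigr)^{p}\Bigl\lfloor\frac{\lambda^{h-2p}}2\Bigr\rfloor
=t^{\,r-p/(b+1)-o(1)}.$$
Since $p/(b+1)<\eta$, this exceeds $t^{r-\eta}$ for large $t$. The theorem
follows, with $C=43r(b+1)$. \qed

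\section{Variants and remaining questions}\label{context}

\subsection{Larger matchings}

The conjecture in \cite{bfky} has a second part, asserting that $n$ matchings
of size $(1+o(1))n$ have a rainbow matching of size $n$. This also fails for
$r\ge3$, however large a multiple of $n$ we take for the number of matchings.
Indeed, apply Theorem \ref{linear} with $t=\lceil(1+\eps)n\rceil$. For large
$n$ we have $(1-\eps)t\le n$, so there are $n^{1+\Omega(1/\log\log n)}$
matchings of size at least $(1+\eps)n$ with no rainbow matching of size $n$.

\subsection{Disjoint matchings}

Our families contain many repeated edges, but for $r\ge4$ these can be avoided
in Theorem \ref{linear}. Start from the $3$-partite family, and enlarge each
edge separately in each member of the family, using new vertices every time.
The members become pairwise disjoint as sets of edges. A rainbow matching for
the new family restricts to a rainbow matching of the same size for the old
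one. Our argument does not give this for $r=3$.

\begin{prob}
Is there, for every $\eps>0$, a constant $C$ such that any $Ct$ pairwise
disjoint matchings of size $t$ in a $3$-partite hypergraph have a rainbow
matching of size $(1-\eps)t$?
\end{prob}

\subsection{Linear defect}

For a small fixed $\eps$, Theorems \ref{psz} and \ref{linear} place
$N_r(t,\eps t)$ between $t^{1+c/\log\log t}$ and $O(t^r)$. By Lemma
\ref{fromrs}, a good upper bound would have consequences for
Ruzsa--Szemer\'edi graphs. Suppose that, for some fixed $\alpha,\delta>0$ and
infinitely many $n$, there are $n^\alpha$ mutually induced matchings of size
$\lceil\delta n\rceil$ in a bipartite graph with $n$ vertices in each side.
Then there are $\eps,\beta>0$ such that $N_3(t,\eps t)>t^{1+\beta}$ for
infinitely many $t$. In the other direction, the analogy with the
$(6,3)$-theorem of \cite{rs} suggests that a linear defect should save
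something.

\begin{prob}
Is $N_r(t,\eps t)=o(t^r)$ for all fixed $r\ge3$ and $\eps>0$?
\end{prob}

\end{document}
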